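\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
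\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bV}{\mathbf V}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wexp}{W^{\mathrm{exp}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Limit canonical series on arbitrary nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limits of canonical series along every one-parameter family of smooth curves degenerating to a nodal curve, with no hypothesis on the curve or on the characteristic. Their Pl\"ucker coordinates are the leading terms of explicit finite sums of determinants computed on the components. The sums are cut off by a Clifford inequality, which places the order of each coordinate between the minimum cost of a flow on the dual graph and twice this cost. The factor two is optimal. The description that Amini, Esteves and Garcez gave for general curves in characteristic zero is valid exactly when the lower bound is attained. This happens for a general smoothing of a general stable curve if the characteristic is zero or at least the genus, and that range is optimal. For every nodal curve, the limits are parameterized by a connected projective variety.
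\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\kk$ be an algebraically closed field of characteristic $p\geq0$, and let $X$ be a connected projective singular nodal curve over $\kk$ of arithmetic genus $g\geq1$. Our subject is the following question, which is Problem~1.1 of \cite{AEG}.

\begin{problem}\label{prob}
Given an arbitrary family of smooth curves specializing to $X$, find the limits of their spaces of Abelian differentials.
\end{problem}

For nodes in general position, Eisenbud and Harris \cite{EH} answered it on curves of compact type, and Esteves and Medeiros \cite{EM} on curves with two components. The most general treatment we know of is by Amini, Esteves and Garcez \cite{AEG}. They allow any dual graph, and assume that $p=0$ and that the branches over the nodes are general. They describe the limits by pole, zero, gluing and residue conditions, and parameterize them by a projective variety.

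We remove both assumptions. Theorem~\ref{thm:main} computes the limits for every smoothing of every $X$, and Theorem~\ref{thm:variety} parameterizes them. Theorems~\ref{thm:criterion} and~\ref{thm:general} determine when the answer takes the form given in \cite{AEG}. There are two ingredients.

\smallskip
$\bullet$ The first is an expansion of the determinant of a basis of differentials in the smoothing parameters of the nodes. Its terms are indexed by combinatorial data on the dual graph, and the expected leading terms solve a minimum cost flow problem.

\smallskip
$\bullet$ The second is a sharp bound on the order of this determinant. On a special curve the expected leading terms may vanish or cancel, and so may many later terms. We show that all of this can at most double the order.

\smallskip
The comparison with \cite{AEG} also calls for a correction. In the version of October 2024, to which our references point, Theorem~8.5 there is stated for all smoothings of a general $X$. Example~\ref{ex:rho} shows that the smoothing has to be general too. Our proofs do not use that theorem.

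\subsection{Limit canonical series and their Pl\"ucker vectors}
Let $G=(V,E)$ be the dual graph of $X$ and $\E$ its set of arrows. We write $a=uv$ for an arrow with tail $u$ and head $v$, denote its reverse by $\bar a$, and denote the underlying edge by $e$. Let $C_v$ be the normalized component attached to $v$, let $\g_v$ be its genus, and let $P_a\in C_u$ be the branch attached to $a=uv$. Let $\Omega_v$ be the space of differentials on $C_v$ that are regular away from the branches, and put $\Omega=\bigoplus\Omega_v$. For $x\in\R^V$ and $I\subseteq V$ put $x(I)=\sum_{v\in I}x_v$. Let $\Delta=\{x\in\R^V_{\geq0}\mid x(V)=g\}$ and $\Delta_\Z=\Delta\cap\Z^V$. Then
\[
\ext^g\Omega=\bigoplus_{q\in\Delta_\Z}\ \bigotimes_{v\in V}\ext^{q_v}\Omega_v,
\]
and a subscript $q$ will denote a component in this decomposition.

A \emph{smoothing} of $X$ is a flat projective curve $\cX$ with special fiber $X$ and smooth generic fiber, over a complete discrete valuation ring $R$ with residue field $\kk$. Mixed characteristic is allowed. We fix a uniformizer $\varpi$ and a compatible system of roots of it. A \emph{base change} means adjoining one of these roots.

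Let $h\colon V\to\Q$. After a base change, let $M_h$ be the lattice of Abelian differentials on the generic fiber that have order at least $h(v)$ along $C_v$ for each $v$. The reductions of the tuples $(\varpi^{-h(v)}\beta)_{v\in V}$, for $\beta\in M_h$, form a $g$-dimensional subspace $W_h\subset\Omega$. This is the \emph{limit canonical series} attached to $h$. Following \cite{AE,AEG}, we call $W_h$ \emph{simple} if the polytope
\[
\bP(W_h)=\{x\in\R^V\mid x(V)=g,\ x(I)\leq\dim\theta_I(W_h)\text{ for all }I\subseteq V\}
\]
has dimension $|V|-1$, where $\theta_I$ is the projection to $\bigoplus_{v\in I}\Omega_v$. The simple $W_h$ form the \emph{fundamental collection} of $\cX$.

Let $\Theta$ be a generator of $\ext^gH^0(\cX,\omega_{\cX/R})$, viewed as the determinant $\det(\alpha_i(x_j))$ of a basis $\alpha_1,\dots,\alpha_g$. For $q\in\Delta_\Z$, let $\Theta_q$ be its restriction to the tuples in which $q_v$ of the points $x_j$ specialize to smooth points of $X$ on $C_v$. Let $\phi(q)$ be the $\varpi$-adic order of $\Theta_q$, and let $\widetilde\Theta_q\in\bigotimes\ext^{q_v}\Omega_v$ be its leading coefficient. These data determine all the $W_h$, so they are what we have to compute.

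\subsection{Characterization theorem}
Every smoothing is obtained by \emph{plumbing} (Lemma~\ref{lem:plumbing}). That is, there are smooth lifts $\cC_v$ of the $C_v$ to $R$, with sections lifting the $P_a$ and formal coordinates $z_a$ along them, which are glued by equations $z_az_{\bar a}=t_e$. Let $\ell_e$ be the order of $t_e$ and $\rho_e\in\kk^\times$ its leading coefficient. For a tuple $\beta$ of differentials on the $\cC_v$, write its expansion at $P_a$ as $\sum_nc_{a,n}(\beta)z_a^n\,dz_a/z_a$.

Let $\omega_1,\dots,\omega_g$ be a basis of the tuples with at most simple poles at the branches and opposite residues at $P_a$ and $P_{\bar a}$ for all $a$. A \emph{mode} is a pair $s=(a,n)$ with $a=uv\in\E$ and $n\geq1$. Let $\omega_s$ be a differential on $\cC_u$ whose only pole is at $P_a$, with principal part $z_a^{-n}dz_a/z_a$. Let $\iota_s$ be contraction with the functional $c_{\bar a,n}$. For a finite set of modes $S=\{s_1,\dots,s_r\}$, put
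\[
\xi_S=\iota_{s_r}\cdots\iota_{s_1}\bigl(\omega_{s_1}\wedge\dots\wedge\omega_{s_r}\wedge\omega_1\wedge\dots\wedge\omega_g\bigr).
\]
This is a determinant of size $r+g$. It does not depend on the ordering of $S$ or on the choice of the $\omega_s$, and it does not involve the $t_e$. With $\one_v$ the standard basis of $\Z^V$, put
\[
t^S=\prod_{(a,n)\in S}t_e^n,\qquad \ell(S)=\sum_{(a,n)\in S}n\ell_e,\qquad \partial S=\sum_{(uv,n)\in S}(\one_u-\one_v).
\]

For $I\subseteq V$, let $g(I)$ be the sum of $\g(I)$ and the first Betti number of the induced graph $G[I]$. Put
\[
\cB=\{b\in\Z^V\mid b(V)=g,\ b(I)\geq g(I)\text{ for all }I\subseteq V\}.
\]
A \emph{flow} is a function $f\colon\E\to\Z$ with $f(\bar a)=-f(a)$. We write $f_e=|f(a)|$ and $\partial f=\sum_{a=uv}f(a)\one_u$. Taking minima over the flows with $q-\partial f\in\cB$, define
\[
\phi^-_\ell(q)=\min_f\sum_{e\in E}\ell_e\,\frac{f_e^2+f_e}{2},\qquad\qquad
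\phi^+_\ell(q)=\min_f\sum_{e\in E}\ell_e\Bigl(f_e^2+\frac{f_e}{2}\Bigr).
\]

\begin{thm}[Characterization of the limits]\label{thm:main}
Let $\cX$ be any smoothing of any nodal curve $X$, in any characteristic.
\begin{enumerate}
\item For each $q\in\Delta_\Z$, we have $\ \phi^-_\ell(q)\leq\phi(q)\leq\phi^+_\ell(q)\leq2\phi^-_\ell(q)$.
\item For a suitable generator $\Theta$ and each $q$, the number $\phi(q)$ and the vector $\widetilde\Theta_q$ are the order and the leading coefficient of the finite sum
\[
\sum_{\substack{S:\ q-\partial S\in\cB\\ \ell(S)\leq\phi^+_\ell(q)}}t^S\,\xi_{S,q}.
\]
\item For each $h$, the sum of the $\widetilde\Theta_q$ over the $q$ that maximize $\langle q,h\rangle-\phi(q)$ is a Pl\"ucker vector of $W_h$. The fundamental collection corresponds to the maximal cells of the regular subdivision of $\Delta$ defined by $\phi$.
\end{enumerate}
Each of the bounds $\phi_\ell^-$ and $\phi_\ell^+$ is attained, and the factor $2$ cannot be lowered.
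\end{thm}

The answer is a formula, not a combinatorial list, and it can involve higher order terms of the family. The number of such terms is bounded as follows.

\begin{cor}\label{cor:jets}
Put $d=\max_q\lfloor\phi^+_\ell(q)-\phi^-_\ell(q)\rfloor$. The spaces $W_h$ depend only on $\ell$ and on the reductions modulo $\varpi^{d+1}$ of the $(\cC_v,P_a,z_a)$ and of the units $\varpi^{-\ell_e}t_e$.
\end{cor}

For $q=g\one_v$, the vector $\widetilde\Theta_q$ is the Pl\"ucker vector of the limit canonical aspect on $C_v$. When $p=0$, these aspects determine the limit Weierstrass divisor \cite[Thm.~2.8]{EM}, which can therefore be computed on every nodal curve.

\subsection{Expected limits}
Let $\bar\xi_S$ be the reduction of $\xi_S$ modulo $\varpi$, and let $\rho^S$ be defined like $t^S$. The expected leading coefficient
\[
\Psi_q=\sum_{\ell(S)=\phi^-_\ell(q)}\rho^S\,\bar\xi_{S,q}
\]
is a polynomial in $\rho$ whose coefficients are computed on $X$. For each $h$, let $\Wexp_h\subset\Omega$ be the space cut out by the conditions of \cite{AEG}, and let $\bQ_h$ be the polytope of their submodular function $\eta$. Both are recalled below, in Definition~\ref{def:exp} and Section~\ref{sec:tiles}.

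\begin{thm}\label{thm:criterion}
For any smoothing of any $X$, the following are equivalent.
\begin{enumerate}
\item $\phi=\phi^-_\ell$.
\item $\Psi_q\neq0$ for all $q\in\Delta_\Z$.
\item $W_h$ is simple if and only if $\bQ_h\cap\Delta$ is full-dimensional, and then $W_h=\Wexp_h$.
\end{enumerate}
\end{thm}

Statement (3) is the description in \cite[Thm.~8.5]{AEG}. When these conditions hold we say that the smoothing, or the triple $(X,\ell,\rho)$, is \emph{nondegenerate}.

\begin{thm}\label{thm:general}
Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $p=0$, the curves $C_v$ are arbitrary, and the branches on them are general.
\item $p\geq g$, the curve $X$ is stable, and the pointed curves $(C_v,(P_a))$ are general in moduli.
\end{enumerate}
Then, for every $\ell$, the $\rho$ for which $(X,\ell,\rho)$ is nondegenerate form a dense open subset of $(\kk^\times)^E$. This subset is the whole torus if $\ell$ avoids finitely many hyperplanes.

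On the other hand, if $0<p<g$, there is a stable dual graph of genus $g$ such that no curve with this dual graph has a nondegenerate smoothing.
\end{thm}

\subsection{Variety of limit canonical series}
The torus $T=(\kk^\times)^V$ acts on $\Omega$ componentwise.

\begin{thm}\label{thm:variety}
For every nodal curve $X$ there is a connected projective variety $\bV(X)$, possibly reducible, whose points correspond bijectively to the sets of $T$-orbits of the fundamental collections of the smoothings of $X$. It is the closed fiber of the blowup of the versal deformation space of $X$ along an ideal generated by monomials in the coefficients of $\sum_St^S\xi_S$.
\end{thm}

We do not address the conjecture in \cite{AEG} on a new compactification of the moduli space.

\subsection{Related work}
The tilings of $\Delta$ and the fundamental collection are due to Amini and Esteves \cite{AE}. The global residue conditions were found in \cite{BCGGM}; see \cite{TT} for the non-Archimedean case and \cite{AEG2} for their interpretation as degenerations of $H_1(G)$.

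Expanding differentials in plumbing parameters is an old idea \cite{Fay,Yam}. Hu and Norton \cite{HN} did it to all orders for complex stable curves, and Ichikawa \cite{Ich} did it arithmetically for Mumford curves. Section~\ref{sec:plumbing} is a determinantal version, in the style of the sewing formulas for free fermions, valid over any base. What is new here is the truncation and its consequences. Lemma~\ref{lem:clifford} is the classical proof of Clifford's theorem, carried out on a nonreduced curve. Summing it over levels is analogous to Xiao's proof of the slope inequality \cite{Xiao}. The use of Wronskians in Section~\ref{sec:char0} follows \cite[\S6]{AEG}, and the torus quotients in Section~\ref{sec:variety} are those of \cite[App.~A]{AEG}.

\section{Polymatroids and flows}\label{sec:poly}

\subsection{Base polytopes}
An \emph{integral base polytope} is a set of the form $\{x\in\R^V\mid x(V)=\nu(V),\ x(I)\leq\nu(I)\text{ for all }I\}$, where $\nu$ is an integer-valued submodular function with $\nu(\emptyset)=0$. For a finite-dimensional $W\subset\Omega$, the function $\nu(I)=\dim\theta_I(W)$ defines such a polytope $\bP(W)$. We use three standard facts; see \cite[Chs.~41, 44, 46]{Sch} and \cite[Ch.~4]{Mur}.
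\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Integral base polytopes have integral vertices. They are closed under taking faces, Minkowski sums, and nonempty intersections with $\R^V_{\geq0}$. Each lattice point of such a Minkowski sum is a sum of lattice points of the summands.
\item\label{P2} A point $x$ of the polytope maximizes $\langle\cdot,h\rangle$ if and only if $x(I)=\nu(I)$ for all sets $I=\{h>\lambda\}$.
\item\label{P3} (Rado's theorem.) A lattice point $q$ lies in $\bP(W)$ if and only if the $q$-component of the Pl\"ucker vector of $W$ is nonzero. Equivalently, $q(V)=\dim W$ and there is a reduced divisor, consisting of $q_v$ points of each $C_v$ other than the branches, on which no nonzero element of $W$ vanishes.
\end{enumerate}

The sections of $\omega_X$ supported on the components in $I$ form a space of dimension $g(I)$. Hence $\cB$ is the set of lattice points of $\bP(H^0(X,\omega_X))$. By \ref{P2}, a point $b\in\cB$ maximizes $\langle\cdot,h\rangle$ if and only if
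\begin{equation}\label{eq:tight}
b(\{h\leq\lambda\})=g(\{h\leq\lambda\})\quad\text{for all }\lambda.
\end{equation}
The elements of $\cB$ are the sums of $\g$ and a \emph{break divisor}. A break divisor is obtained by choosing a spanning tree of $G$ and one endpoint of each edge outside it; see \cite{ABKS}.

\subsection{Expected tiles}\label{sec:tiles}
Let $\ell\in\Z^E_{>0}$. For $h\in\R^V$ and a mode $s=(a,n)$ with $a=uv$, put $\delta_s=h(u)-h(v)-n\ell_e$. Define
\[
\chi(h)=\max_{b\in\cB}\langle b,h\rangle+\sum_s\max(\delta_s,0).
\]
For each $b\in\cB$ and each finite set of modes $S$,
\begin{equation}\label{eq:dual}
\langle b+\partial S,h\rangle-\ell(S)=\langle b,h\rangle+\sum_{s\in S}\delta_s\leq\chi(h).
\end{equation}
We call $(b,S)$ \emph{$h$-optimal} if equality holds. This means that $b$ satisfies \eqref{eq:tight} and that $\{s\mid\delta_s>0\}\subseteq S\subseteq\{s\mid\delta_s\geq0\}$.

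The function $\chi$ is convex and piecewise affine. Let $\bQ_h$ be its subdifferential at $h$. It is the Minkowski sum of the face of $\mathrm{conv}(\cB)$ given by \eqref{eq:tight}, the points $\partial\{s\}$ with $\delta_s>0$, and the segments $[0,\partial\{s\}]$ with $\delta_s=0$. By \ref{P1}, it is an integral base polytope, and its lattice points are the $b+\partial S$ with $(b,S)$ $h$-optimal. Since $G$ is connected, $\chi$ grows faster than linearly modulo constant functions. Hence the $\bQ_h$ cover the hyperplane $x(V)=g$, and rational $h$ suffice for this.

\begin{lemma}\label{lem:flows}
Let $q\in\Delta_\Z$. Then $\phi^-_\ell(q)=\min\{\ell(S)\mid q-\partial S\in\cB\}$. For each $h$ we have $\langle q,h\rangle-\phi^-_\ell(q)\leq\chi(h)$, with equality if and only if $q\in\bQ_h$. In that case, the minimizing sets $S$ are those for which $(q-\partial S,S)$ is $h$-optimal.
\end{lemma}

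\begin{proof}
Given $S$, let $f(a)$ be the number of modes in $S$ over $a$ minus the number over $\bar a$. Then $\partial f=\partial S$ and $\sum\ell_e(f_e^2+f_e)/2\leq\ell(S)$. Conversely, a flow $f$ arises from $S=\{(a,n)\mid1\leq n\leq f(a)\}$, and equality holds for this $S$. This proves the first claim. The others follow from \eqref{eq:dual} and the description of the lattice points of $\bQ_h$.
\end{proof}

\section{Plumbing}\label{sec:plumbing}

Let $(A,\m)$ be a complete Noetherian local ring with residue field $\kk$. A \emph{plumbing datum} over $A$ consists of smooth projective lifts $\cC_v$ of the $C_v$, sections lifting the $P_a$, formal coordinates $z_a$ along these sections, and elements $t_e\in\m$. Let $H_v$ be the $\m$-adic completion of the module of differentials on $\cC_v$ with arbitrary poles along the sections, and put $H=\bigoplus H_v$. Thus $H/\m H=\Omega$. Exterior powers of $H$ are completed $\m$-adically. The definitions of $c_{a,n}$, $\omega_i$, $\omega_s$ and $\xi_S$ make sense over $A$.

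The next lemma is a standard case of formal patching.

\begin{lemma}\label{lem:plumbing}
Each deformation $\cX$ of $X$ over $A$ has a plumbing datum with the following properties. The formal completions of $\cX$ and $\bigsqcup\cC_v$ along their special fibers agree away from the nodes and the branches. The completed local ring of $\cX$ at the node $e$ is $A[[z_a,z_{\bar a}]]/(z_az_{\bar a}-t_e)$. The module $H^0(\cX,\omega_{\cX/A})$ consists of the $\beta\in H$ such that
\begin{equation}\label{eq:match}
c_{a,-n}(\beta)+t_e^n\,c_{\bar a,n}(\beta)=0\qquad\text{for all }a\in\E\text{ and }n\geq0.
\end{equation}
Conversely, every plumbing datum arises from a deformation.
\end{lemma}

\begin{proof}
At each node, choose an isomorphism of the completed local ring with a ring $B=A[[z,w]]/(zw-t)$; see \cite{DM}. By Grothendieck's existence theorem, it suffices to make the construction compatibly over the rings $A/\m^N$. So assume that $A$ is Artinian.

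As $t$ is nilpotent, $L=B[1/(z+w)]$ equals $A((z))\times A((w))$. It contains both $B$ and $B'=A[[z]]\times A[[w]]$, and $L/B$ and $L/B'$ are flat over $A$. Let $U\subset\cX$ be an affine open set containing this node and no other, and let $U^\circ$ be the complement of the node. By flat descent, $\cO(U)$ is the kernel of $\cO(U^\circ)\to L/B$. Consider instead the map $\cO(U^\circ)\to L/B'$. It is a map of flat modules that is surjective modulo $\m$, so it is surjective. Its kernel is therefore a flat deformation of the normalization of $U\otimes\kk$, with completion $B'$ at the two branches. Doing this at each node gives the datum. Exchanging the roles of $B$ and $B'$ proves the converse.

A differential on $U^\circ$ extends to $U$ if and only if its two expansions come from a single element $(x_0+\sum x_nz^n+\sum y_nw^n)\,dz/z$. Since $w=t/z$ and $dz/z=-dw/w$, this is the condition \eqref{eq:match}.
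\end{proof}

The tuples with at most simple poles and opposite residues form an extension of $H_1(G,A)$ by $\bigoplus H^0(\omega_{\cC_v})$. Those supported on $I\subseteq V$ form a direct summand of rank $g(I)$. We may thus choose the basis $\omega_1,\dots,\omega_g$ adapted to any given chain of subsets of $V$. A change of basis multiplies all the $\xi_S$ by the same unit.

\begin{thm}[Expansion of the determinant]\label{thm:expansion}
The series $\Theta=\sum_St^S\xi_S$, taken over all finite sets of modes, generates $\ext^gH^0(\cX,\omega_{\cX/A})\subset\ext^gH$. Moreover, $\xi_{S,q}=0$ unless $q-\partial S\in\cB$.
\end{thm}

\begin{proof}
Let $\bS=\{s_1,\dots,s_r\}$ be a finite set of modes, and let $\cH_\bS$ be the free module with basis $\omega_{s_1},\dots,\omega_{s_r},\omega_1,\dots,\omega_g$. For $s=(a,n)$, let $\jmath_s$ be contraction with $c_{a,-n}+t_e^nc_{\bar a,n}$. We claim that
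\begin{equation}\label{eq:contract}
\jmath_{s_r}\cdots\jmath_{s_1}\bigl(\omega_{s_1}\wedge\dots\wedge\omega_{s_r}\wedge\omega_1\wedge\dots\wedge\omega_g\bigr)=\sum_{S\subseteq\bS}t^S\xi_S.
\end{equation}
Expand the left side by multilinearity, and consider the term in which $t_e^nc_{\bar a,n}$ is chosen exactly for $s\in S$. This term is unchanged if we reorder $\bS$, so we may list $\bS\setminus S$ first. The functional $c_{a,-n}$ takes the value $1$ on $\omega_{(a,n)}$ and vanishes on the other basis vectors. The first contractions therefore delete the $\omega_s$ with $s\notin S$, and what remains is $t^S\xi_S$. This proves \eqref{eq:contract}.

The module $H^0(\cX,\omega_{\cX/A})$ is free of rank $g$ and commutes with base change, so we may assume $A$ Artinian. Let $\bS$ contain all the modes with $t_e^n\neq0$. By \eqref{eq:match}, the sections of $\omega_{\cX/A}$ form the common kernel in $\cH_\bS$ of the $r$ functionals above. These functionals are independent modulo $\m$. Hence \eqref{eq:contract} generates the top exterior power of their kernel.

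For each $I$, we may assume that $g(I)$ of the $\omega_i$ are supported on $I$. Thus $\omega_1\wedge\dots\wedge\omega_g$ has components only in multidegrees from $\cB$. For $s=(uv,n)$, wedging with $\omega_s$ raises the multidegree by $\one_u$, and $\iota_s$ lowers it by $\one_v$. The last statement follows.
\end{proof}

\section{Tropicalization}\label{sec:trop}

Let $\cX$ be a smoothing over $R$, with a plumbing datum. Let $K$ be the fraction field of $R$ and $\mathfrak v$ its valuation, with $\mathfrak v(\varpi)=1$.

\subsection{Pl\"ucker vectors}
Each $\phi(q)$ is finite, because $\det(\alpha_i(x_j))$ is not identically zero on the $g$-th power of the generic fiber, which is integral. We have $M_0=H^0(\cX,\omega_{\cX/R})$. Define $\vol(h)$ by $\ext^gM_h=\varpi^{\vol(h)}\ext^gM_0$.

\begin{lemma}\label{lem:plucker}
For each $h\in\Q^V$ we have $\vol(h)=\max_{q\in\Delta_\Z}\bigl(\langle q,h\rangle-\phi(q)\bigr)$. The maximizers are the lattice points of $\bP(W_h)$, and the sum of the $\widetilde\Theta_q$ over them is a Pl\"ucker vector of $W_h$. Each $q\in\Delta_\Z$ is a maximizer for some $h$.
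\end{lemma}

\begin{proof}
By the definition of $M_h$, the map $M_h\to H$ given by $\beta\mapsto(\varpi^{-h(v)}\beta)_v$ is injective modulo $\varpi$, and its image there is $W_h$. It takes a generator of $\ext^gM_h$ to $\sum_q\varpi^{\vol(h)-\langle q,h\rangle}\Theta_q$. This sum is therefore integral, and it reduces to a Pl\"ucker vector of $W_h$. With \ref{P3}, this gives the first two claims. In particular, the $\bP(W_h)$ are the cells of the regular subdivision of $\Delta$ defined by $\phi$. Each $q\in\Delta_\Z$ lies in one of these cells, which gives the last claim.
\end{proof}

\subsection{Tropicalization of differentials}
Let $\Gamma$ be the metric graph defined by $(G,\ell)$, and let $\beta\neq0$ be an Abelian differential on the generic fiber. At the point of $\Gamma$ at distance $x$ from $u$ along $a=uv$, put
\[
\trop\beta=\min_{n\in\Z}\bigl(\mathfrak v(c_{a,n}(\beta))+nx\bigr).
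\]
Along each edge, $\trop\beta$ is concave and piecewise affine with integer slopes.

Let $\cY\to\cX$ be the minimal desingularization. Then $\omega_{\cY/R}$ is the pullback of $\omega_{\cX/R}$. The special fiber of $\cY$ has one component $Y_w$ for each \emph{integer point} $w\in\Gamma$, that is, each point at integer distance from $V$. The order of $\beta$ along $Y_w$ is $\trop\beta(w)$. The leading coefficient of $\beta$ along $Y_w$ has order $\sigma-1$ at a branch if $\trop\beta$ has outgoing slope $\sigma$ in the corresponding direction. All of this follows from the local equations $z_az_{\bar a}=t_e$; see also \cite[\S4.2]{AEG}.

\begin{lemma}\label{lem:poles}
The elements of $W_h$ have poles of order at most $2g$.
\end{lemma}

\begin{proof}
After a base change and a renormalization of $\mathfrak v$, the function $\trop\beta$ is affine between integer points. At each integer point $w$, the degree of the leading coefficient gives $2\g_w-2\geq\sum(\sigma-1)$, where the sum is over the outgoing slopes. Fix $\lambda\notin\Z$ and add these inequalities over the $w$ with $\trop\beta(w)<\lambda$. We get $\sum(\sigma-1)\leq2g-2$, where the sum is now over the positive slopes of the segments crossing the level $\lambda$. So all slopes are at most $2g-1$ in absolute value.
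\end{proof}

\section{The Clifford inequality}\label{sec:clifford}

\subsection{Vertical divisors}
For a nonzero effective vertical divisor $Z$ on a regular model $\cY$, put $\omega_Z=\omega_{\cY/R}(Z)|_Z$. For each invertible sheaf $L$ on $Z$, duality identifies $H^0(\omega_Z\otimes L^{-1})$ with $\mathrm{Hom}_R(H^1(L),K/R)$.

\begin{lemma}\label{lem:clifford}
Let $D$ be an effective divisor on $Z$, supported at points where $Z$ is a smooth curve over $\kk$. Assume that no component of $Z$ meeting $D$ lies in the base locus of $H^0(\omega_Z(-D))$. Then
\[
\len\bigl(H^0(\omega_Z)/H^0(\omega_Z(-D))\bigr)\geq\tfrac12\deg D.
\]
\end{lemma}

\begin{proof}
Raise the multiplicity of $D$ at each of its points to the least order of vanishing there of a section in $H^0(\omega_Z(-D))$. This is possible by the hypothesis, and it does not change the left side. Since $\kk$ is infinite, there is now a section $\beta$ that generates $\omega_Z(-D)$ at all the points of $D$.

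Let $r$ be the left side. It is the length of the image of $H^0(\omega_Z)$ in $\omega_Z|_D$. By duality, the kernel of $H^1(\cO_Z)\to H^1(\cO_Z(D))$ has length $r$. So the image of $H^0(\cO_Z(D))$ in $\cO_Z(D)|_D$ has length $\deg D-r$. Multiplication by $\beta$ is an isomorphism $\cO_Z(D)|_D\to\omega_Z|_D$ that takes the second image into the first. Hence $\deg D-r\leq r$.
\end{proof}

\subsection{A lower bound for the volume}
Let $h\in\Q^V$, and let $F\colon\Gamma\to\R$ be the pointwise minimum of the functions $\trop\beta$ for $\beta\in M_h$. It is enough to take the minimum over a basis. So along each edge $F$ is concave and piecewise affine, with integer slopes and rational break points. Clearly $F\geq h$ on $V$.

\begin{prop}\label{prop:volume}
For each $b\in\cB$, we have
\[
\vol(h)\geq\sum_{v\in V}b_vF(v)+\frac12\int_\Gamma\binom{|F'|}{2}.
\]
\end{prop}

\begin{proof}
Adding a constant $c$ to $h$ adds $gc$ to both sides, so we may assume $\min F=0$. Call a point of $\Gamma$ \emph{critical} if it lies in $V$ or is a break point of $F$. Let $0=\lambda_0<\dots<\lambda_r$ be the values of $F$ at the critical points.

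A base change followed by a renormalization of $\mathfrak v$ multiplies both sides by the same factor. We may thus assume that $h$ is integral, that all $\ell_e\geq2$, and that the following are integer points: the critical points, and the points where a nonconstant affine piece of $F$ takes one of the values $\lambda_i$. The function $F$ takes integer values at integer points.

For each integer $\lambda\geq0$, let $L_\lambda$ be the lattice of the $\beta$ with $\trop\beta\geq\min(F,\lambda)$ at all integer points. Then $L_0=M_0$ and $L_{\lambda_r}=M_h$, so
\[
\vol(h)=\sum_i\len(L_{\lambda_i}/L_{\lambda_{i+1}}).
\]
Fix $i$, and put $\lambda=\lambda_i$, $\lambda'=\lambda_{i+1}$ and $\delta=\lambda'-\lambda$. The set $\{\lambda<F<\lambda'\}$ is a disjoint union of open segments $\sigma$, each inside an edge. Each $\sigma$ starts at an integer point $w_\sigma$ with $F(w_\sigma)=\lambda$. It has integer length $d_\sigma$, and $F$ is affine on it with slope $m_\sigma=\delta/d_\sigma$. Let $P_\sigma$ be the node on $Y_{w_\sigma}$ in the direction of $\sigma$, and let $I=\{v\in V\mid F(v)>\lambda\}$. It suffices to prove that
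\begin{equation}\label{eq:step}
\len(L_\lambda/L_{\lambda'})\geq\delta\,b(I)+\frac12\sum_\sigma d_\sigma\binom{m_\sigma}{2},
\end{equation}
because these inequalities add up to the proposition.

\smallskip
\emph{Step 1: a filtration.} For $j=1,\dots,\delta$, put $N_j=L_\lambda\cap\varpi^{j-\delta}L_{\lambda'}$. We have $\varpi^\delta L_\lambda\subseteq L_{\lambda'}\subseteq L_\lambda$. In a basis adapted to the elementary divisors of this pair, one sees that
\[
\len(L_\lambda/L_{\lambda'})=\sum_{j=1}^\delta\len\bigl(L_\lambda/(N_j+\varpi L_\lambda)\bigr).
\]
Put $D_j=\sum_\sigma(\lceil j/d_\sigma\rceil-1)P_\sigma$. Let $K_j$ be the set of $\beta\in L_{\lambda+1}$ such that the reductions of $\varpi^{-\lambda}\beta$ on the curves $Y_{w_\sigma}$ vanish on $D_j$. Clearly $\varpi L_\lambda\subseteq K_j$.

We claim that $N_j\subseteq K_j$. Let $\beta\in N_j$. Then $\trop\beta\geq\lambda+j$ at the integer points where $F\geq\lambda'$, and $\trop\beta(w_\sigma)\geq\lambda$. By concavity, $\trop\beta\geq\lambda+jx/d_\sigma$ at distance $x$ from $w_\sigma$ along $\sigma$. As $\trop\beta$ is an integer at integer points, we get $\beta\in L_{\lambda+1}$. If $\trop\beta(w_\sigma)=\lambda$, then the outgoing slope along $\sigma$ is at least $\lceil j/d_\sigma\rceil$. This proves the claim. Consequently,
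\begin{equation}\label{eq:twoterms}
\len(L_\lambda/L_{\lambda'})\geq\sum_{j=1}^\delta\bigl(\len(L_\lambda/L_{\lambda+1})+\len(L_{\lambda+1}/K_j)\bigr).
\end{equation}

\emph{Step 2: the first term.} The lattice $L_\lambda$ contains $\varpi^\lambda M_0$. For $\beta\in L_{\lambda+1}$, the reduction of $\varpi^{-\lambda}\beta$ vanishes on $C_v$ for all $v\in I$. Hence
\[
\len(L_\lambda/L_{\lambda+1})\geq\dim\theta_I\bigl(H^0(X,\omega_X)\bigr)\geq b(I).
\]

\emph{Step 3: the second term.} Consider the vertical divisor
\[
Z=\sum_{F(w)\leq\lambda}\bigl(\lambda+1-F(w)\bigr)Y_w
\]
on $\cY$. Then $\varpi^{-\lambda-1}L_{\lambda+1}=H^0(\omega_{\cY/R}(Z))$. This module maps onto $H^0(\omega_Z)$, because $H^0(\omega_Z)$ is torsion and $H^1(\omega_{\cY/R})\cong R$ is torsion-free.

Near $P_\sigma$, the scheme $Z$ is the reduced curve $Y_{w_\sigma}$. There, the image of $\varpi^{-\lambda-1}\beta$ in $\omega_Z$ is, up to a unit, the reduction of $\varpi^{-\lambda}\beta$. Thus
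\[
L_{\lambda+1}/K_j\cong H^0(\omega_Z)/H^0(\omega_Z(-D_j)).
\]
By the definition of $F$, for each $\sigma$ there is $\beta\in M_h$ with $\trop\beta(w_\sigma)=\lambda$. Since $M_h\subseteq L_{\lambda'}\subseteq N_j\subseteq K_j$, this $\beta$ gives a section of $\omega_Z(-D_j)$ that does not vanish identically on $Y_{w_\sigma}$. Lemma~\ref{lem:clifford} now yields $\len(L_{\lambda+1}/K_j)\geq\frac12\deg D_j$.

Finally, $\sum_{j=1}^{\delta}(\lceil j/d_\sigma\rceil-1)=d_\sigma\binom{m_\sigma}{2}$. So \eqref{eq:twoterms} gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of the characterization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:expansion} and Lemma~\ref{lem:flows} give $\phi\geq\phi^-_\ell$. The inequality $\phi^+_\ell\leq2\phi^-_\ell$ is clear. For the remaining inequality, write $q=b+\partial f$ with $b\in\cB$. By Lemma~\ref{lem:plucker}, there is $h$ with $\phi(q)=\langle q,h\rangle-\vol(h)$. Let $F$ be as above. Since $q\geq0$ and $F\geq h$ on $V$, Proposition~\ref{prop:volume} gives
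\[
\phi(q)\leq\langle\partial f,F|_V\rangle-\frac12\int_\Gamma\binom{|F'|}{2}\leq\sum_{e\in E}\int_e\Bigl(f_e|F'|-\frac12\binom{|F'|}{2}\Bigr).
\]
For each integer $m$,
\[
f_e^2+\frac{f_e}{2}-\Bigl(f_em-\frac12\binom m2\Bigr)=\frac{(m-2f_e)(m-2f_e-1)}{4}\geq0.
\]
Hence $\phi(q)\leq\sum\ell_e(f_e^2+f_e/2)$, which proves (1).

The terms of $\Theta_q$ that are omitted in (2) either vanish or have order greater than $\phi^+_\ell(q)$. So (2) follows from (1). Statement (3) is Lemma~\ref{lem:plucker}. The lower bound is attained by Theorem~\ref{thm:general}, proved below, and the other claims of sharpness follow from Example~\ref{ex:hyper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jets}]
The vector $\varpi^{-\phi^-_\ell(q)}\Theta_q$ has order at most $d$. By Theorem~\ref{thm:expansion}, the data in the statement determine these vectors modulo $\varpi^{d+1}$, up to a common unit.
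\end{proof}

\begin{example}\label{ex:hyper}
Let $p\neq2$ and $n,m\geq1$. Over $\kk[[\varpi]]$, consider the curve
\[
y^2=\prod_{i=1}^{2n+2}(x-a_i)\prod_{j=1}^{4m+2}(x-\varpi b_j),
\]
with the $a_i$ and $b_j$ distinct elements of $\kk^\times$. Its genus is $g=n+2m+1$. Its stable reduction has a component $C_u$ of genus $n$, with coordinate $x$, and a component $C_v$ of genus $2m$, with coordinate $x/\varpi$. They meet at two nodes, each of length $1$.

For $0\leq i<g$, the form $x^idx/y$ has order $0$ along $C_u$ and order $i-2m$ along $C_v$. On each component, the leading coefficients of these forms are independent. So the forms $\varpi^{\max(2m-i,0)}x^idx/y$ are a basis of $M_0$, and $\phi(g\one_u)=m(2m+1)$. Both minima $\phi^\pm_\ell(g\one_u)$ are attained by the flow with $f_e=m$ on both edges. Therefore
\[
\phi(g\one_u)=\phi^+_\ell(g\one_u)=2m^2+m,\qquad\phi^-_\ell(g\one_u)=m^2+m.
\]
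The ratio tends to $2$ as $m$ grows.
\end{example}

\section{Expected limits}\label{sec:expected}

\begin{defi}\label{def:exp}
For $h\in\Q^V$, let $\Wexp_h$ be the space of the $\beta\in\Omega$ that satisfy the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For each mode $s=(a,n)$, we have $c_{a,-n}(\beta)=0$ if $\delta_s<0$, we have $c_{\bar a,n}(\beta)=0$ if $\delta_s>0$, and we have $c_{a,-n}(\beta)+\rho_e^nc_{\bar a,n}(\beta)=0$ if $\delta_s=0$.
\item\label{E2} For each value $\lambda$ of $h$, there is a cycle in $H_1(G[h\leq\lambda],\kk)\subseteq\kk^{\E}$ whose value on each arrow $a$ with tail at level $\lambda$ is the residue of $\beta$ at $P_a$.
\end{enumerate}
\end{defi}

\begin{remark}
Condition \ref{E2} is equivalent to the residue conditions (R1)--(R4) of \cite{AEG}. Indeed, a flow can be completed to a cycle across a connected component of $G[h<\lambda]$ if and only if its total inflow there is zero. Given \ref{E2}, condition \ref{E1} consists of their pole, zero and gluing conditions. In particular, $\Wexp_h$ depends on the coordinates $z_a$ only to first order.

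The Minkowski sum defining $\bQ_h$ is the polytope of their function $\eta=\gamma_\pi+\g+\zeta_s$. The face of $\mathrm{conv}(\cB)$ corresponds to $\gamma_\pi+\g$, and the points and segments correspond to $\zeta_s$. By \cite[\S2]{AEG}, $\eta$ is positive and simple if and only if $\bQ_h\cap\Delta$ is full-dimensional.
\end{remark}

\begin{lemma}\label{lem:exp}
The vector $\Psi^h=\sum_{q\in\bQ_h\cap\Delta_\Z}\Psi_q$ is nonzero if and only if $\dim\Wexp_h=g$. In that case it is a Pl\"ucker vector of $\Wexp_h$.
\end{lemma}

\begin{proof}
Let $\bS$ be the set of modes with $\delta_s\geq0$. Choose the basis $\omega_i$ adapted to the chain of sets $\{h\leq\lambda\}$, and let $\mu_i$ be the least $\lambda$ such that $\omega_i$ is supported on $\{h\leq\lambda\}$. By \eqref{eq:tight}, we have $\sum\mu_i=\max_{b\in\cB}\langle b,h\rangle$.

Consider the lattice spanned by the $\varpi^{\mu_i}\omega_i$ and by the $\varpi^{h(u)}\omega_s$ for $s=(uv,n)\in\bS$. Multiply its $v$-components by $\varpi^{-h(v)}$ and reduce modulo $\varpi$. The generators go to a basis of the space $U$ of tuples that satisfy \ref{E2}, and that satisfy \ref{E1} for $s\notin\bS$.

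For $s=(a,n)\in\bS$ with $a=uv$, the functional $\varpi^{-h(v)-n\ell_e}(c_{a,-n}+t_e^nc_{\bar a,n})$ is integral on the lattice. It reduces to the equation \ref{E1} for $s$, up to a nonzero scalar. With these normalizations, the contraction \eqref{eq:contract} becomes
\[
\sum_q\sum_{S\subseteq\bS}\varpi^{\chi(h)-\langle q,h\rangle}\,t^S\xi_{S,q}.
\]
By \eqref{eq:dual} and Lemma~\ref{lem:flows}, this reduces to $\Psi^h$. So $\Psi^h$ is the contraction of a Pl\"ucker vector of $U$ with the $|\bS|$ equations that define $\Wexp_h$ in $U$. As $\dim U=g+|\bS|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:expansion}, we have $\phi(q)=\phi^-_\ell(q)$ if and only if $\Psi_q\neq0$, and then $\widetilde\Theta_q=\Psi_q$. So (1) and (2) are equivalent.

Assume they hold, and let $\bQ_h\cap\Delta$ be full-dimensional. This polytope has integral vertices by \ref{P1}. Lemmas~\ref{lem:flows} and~\ref{lem:plucker} show that $\bP(W_h)=\bQ_h\cap\Delta$ and that $\Psi^h$ is a Pl\"ucker vector of $W_h$. So $W_h$ is simple, and $W_h=\Wexp_h$ by Lemma~\ref{lem:exp}. These polytopes cover $\Delta$, and a maximal cell of a regular subdivision determines $h$ up to a constant. Hence no other $W_h$ is simple, and (3) holds.

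Conversely, assume (3), and let $q\in\Delta_\Z$. Choose a simple $W_h$ with $q\in\bP(W_h)$. By Lemma~\ref{lem:exp}, some $q'\in\bQ_h$ has $\Psi_{q'}\neq0$. Then $\vol(h)\geq\langle q',h\rangle-\phi^-_\ell(q')=\chi(h)$. Therefore
\[
\phi(q)=\langle q,h\rangle-\vol(h)\leq\langle q,h\rangle-\chi(h)\leq\phi^-_\ell(q),
\]
and (1) holds.
\end{proof}

\section{General position conditions}\label{sec:general}

\subsection{Extremal terms}
Write $t^S=\prod t_e^{m_e(S)}$. For $q\in\Delta_\Z$, let
\[
\cN_q=\mathrm{conv}\{m(S)\mid q-\partial S\in\cB\}+\R^E_{\geq0}.
\]
By Dickson's lemma, this is a polyhedron with finitely many vertices.

Let $m$ be a vertex. Choose $\ell^0\in\Z^E_{>0}$ such that $m$ is the only point of $\cN_q$ that minimizes $\langle\ell^0,\cdot\rangle$. Choose $h$ with $q\in\bQ_h$, where $\bQ_h$ is formed with $\ell^0$. Call an arrow $a=uv$ \emph{upward} if $h(u)>h(v)$, and call its reverse \emph{downward}. If $m(S)=m$ and $b=q-\partial S\in\cB$, then $(b,S)$ is $h$-optimal by Lemma~\ref{lem:flows}. Hence
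\[
S=\{(a,n)\mid1\leq n\leq k_a\},\qquad\text{with $k_a=0$ unless $a$ is upward.}
\]
In particular, $S$ is determined by $m$. We call $(q,S)$ an \emph{extremal pair}. There are finitely many of them.

\begin{prop}\label{prop:extremal}
Under either hypothesis of Theorem~\ref{thm:general}, we have $\bar\xi_{S,q}\neq0$ for every extremal pair $(q,S)$.
\end{prop}

This implies the first part of Theorem~\ref{thm:general}. Indeed, the exponents of the polynomial $\Psi_q$ in $\rho$ lie on the face of $\cN_q$ where $\langle\ell,\cdot\rangle$ is least. By the proposition, the vertices of this face have nonzero coefficients. For $\ell$ outside finitely many hyperplanes, the face is a vertex and $\Psi_q$ is a monomial.

To prove the proposition, fix an extremal pair, with $h$ and $b$ as above. Put $\inn(v)=\sum k_a$ and $\out(v)=\sum k_{\bar a}$, with both sums over the arrows $a$ with tail $v$. Then
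\begin{equation}\label{eq:balance}
q_v+\out(v)=b_v+\inn(v).
\end{equation}
For each value $\lambda$ of $h$, let $V_\lambda=h^{-1}(\lambda)$. Let $U_\lambda\subset\bigoplus_{v\in V_\lambda}\Omega_v$ be the space of tuples that satisfy \ref{E2} at level $\lambda$ and have a pole of order at most $k_a+1$ at each $P_a$. These tuples are regular at the downward branches.

\begin{lemma}\label{lem:blocks}
Let $x_1,\dots,x_g$ be smooth points of $X$, with $q_v$ of them on $C_v$. Then $\bar\xi_S(x_1,\dots,x_g)\neq0$ if and only if, for each $\lambda$, no nonzero element of $U_\lambda$ vanishes on the part of the divisor $\sum k_aP_{\bar a}+\sum x_j$ that lies at level $\lambda$.
\end{lemma}

\begin{proof}
Up to sign, this value is the determinant of the functionals $c_{\bar a,n}$, for $(a,n)\in S$, and of the evaluations at the $x_j$, on the space $\cH_S\otimes\kk$. Filter this space by the subspaces of tuples supported on $\{h\leq\lambda\}$. The graded pieces are the $U_\lambda$. By \eqref{eq:tight} and \eqref{eq:balance},
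\[
\dim U_\lambda=b(V_\lambda)+\inn(V_\lambda)=q(V_\lambda)+\out(V_\lambda).
\]
This is the number of functionals at level $\lambda$. So the matrix is block triangular, with square diagonal blocks.
\end{proof}

The condition in the lemma is open and does not involve the coordinates $z_a$. The configuration spaces of points on the $C_v$ are irreducible, and so are the moduli spaces of pointed curves \cite{DM}. It is thus enough to find, for each extremal pair, one curve on which $\bar\xi_{S,q}\neq0$.

\subsection{Characteristic zero}\label{sec:char0}

\begin{proof}[Proof of Proposition~\ref{prop:extremal} in case \textnormal{(a)}]
Different levels involve different components, so we fix $\lambda$. Fix any position for the branches at this level that are not downward. This determines $U_\lambda$. Put $I=\{h\leq\lambda\}$. For $J\subseteq V_\lambda$, we have
\[
\dim\theta_J(U_\lambda)=g(I)-g(I\setminus J)+\inn(J)\geq b(J)+\inn(J),
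\]
because $b(I)=g(I)$ and $b(I\setminus J)\geq g(I\setminus J)$. By \ref{P3} and \eqref{eq:balance}, there is a reduced divisor, with $q_v+\out(v)$ points on each $C_v$, on which no nonzero element of $U_\lambda$ vanishes.

Choose $k$ of its points on one curve $C_v$. The elements of $U_\lambda$ that vanish on the rest of the divisor form a $k$-dimensional space, which injects into $\Omega_v$. As $p=0$, its Wronskian is nonzero. So we may replace the $k$ points by $k$ times a general point of $C_v$ without losing the property. Doing this for each downward branch in turn, we obtain a divisor as in Lemma~\ref{lem:blocks}.
\end{proof}

\subsection{Positive characteristic}
Here we degenerate further, to a curve on which the determinant can be computed.

\begin{lemma}\label{lem:trivalent}
Let $G$ be obtained from a trivalent graph of genus $g$ by inserting $g$ vertices of valence two. Let $\g=0$, and let $q$ be the indicator function of the new vertices. If $p\geq g$, then $\bar\xi_S(x_1,\dots,x_g)\neq0$ for every extremal pair $(q,S)$ and all points $x_j$ as in Lemma~\ref{lem:blocks}.
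\end{lemma}

\begin{proof}
We first show that $k_a\leq g-1$ for each upward arrow $a=uv$. Put $I=\{h>h(v)\}$. The sum of the $k_{a'}$ over the arrows $a'$ leaving $I$ is $q(I)-b(I)$. So if $k_a\geq g$, then $b(I)=0$. By \eqref{eq:tight}, all the cycles of $G$ then avoid $I$, and the edge under $a$ is a bridge. Let $I'$ be the side of the bridge that contains $u$. It contains a cycle, since the original graph is trivalent. Hence $k_a=q(I')-b(I')\leq g-g(I')\leq g-1$, a contradiction.

Each $C_v$ is a projective line with three special points, counting the branches and the $x_j$. Let $n_v$ be the number of its branches that are not downward. Let $\beta\in U_\lambda$ vanish on the divisor of Lemma~\ref{lem:blocks}. By \eqref{eq:balance}, each $\beta_v$ is a section of a line bundle of degree $n_v-2-b_v$.

If $b_v>0$, then $q_v+\out(v)>0$. So $n_v\leq2$, the degree is negative, and $\beta_v=0$. The cycle in \ref{E2} is therefore supported on $G[J]$, where $J=\{h<\lambda\}\cup\{v\in V_\lambda\mid b_v=0\}$. Now
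\[
g(J)\leq b(J)=b(\{h<\lambda\})=g(\{h<\lambda\}).
\]
So the cycle is supported on $G[h<\lambda]$, and all the residues of $\beta$ vanish.

Now let $b_v=0$. If $n_v\leq1$, the degree is negative. If $n_v=3$, then $\inn(v)=0$ by \eqref{eq:balance}, so $\beta_v$ has only simple poles, and these have zero residue. In both cases $\beta_v=0$. If $n_v=2$, place these two branches at $0$ and $\infty$, and the third special point at $1$. Let $k'$ and $k''$ be the numbers $k_a$ at $0$ and $\infty$, and put $k=k'+k''$. Then
\[
\beta_v=c\,(z-1)^kz^{-k'}\,\frac{dz}{z}
\]
for some $c\in\kk$, and its residue at $0$ is $\pm c\binom{k}{k'}$. By \eqref{eq:balance}, $k$ is either $1$ or the number $k_a$ of an upward arrow. So $k\leq g-1<p$, the binomial coefficient is nonzero in $\kk$, and $c=0$. Thus $\beta=0$, and Lemma~\ref{lem:blocks} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal} in case \textnormal{(b)}]
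Since $G$ is stable, it is a contraction of a trivalent graph of genus $g$, in which the fiber over $v$ is connected of genus $\g_v$. For each $v$, insert $q_v$ new vertices on a half-edge issuing from a vertex over $v$, and count them as part of the fiber over $v$. We get a pair $(\widetilde G,\widetilde q)$ as in Lemma~\ref{lem:trivalent}, together with a contraction $\widetilde G\to G$ that takes $\widetilde q$ to $q$. We view $E$ as a subset of the edge set $\widetilde E$ of $\widetilde G$.

Plumb constant projective lines along $\widetilde G$ over the ring $A=\kk[[t_e\mid e\in\widetilde E]]$, and take constant sections $x_j$. By Theorem~\ref{thm:expansion} and Lemma~\ref{lem:trivalent}, the power series $\vartheta=\Theta(x_1,\dots,x_g)\in A$ has Newton polyhedron $\cN_{\widetilde q}$.

Let $\kk'$ be an algebraically closed field that contains $\kk[[t_e\mid e\notin E]]$ and elements $\rho'_e$, for $e\in E$, that are algebraically independent over this ring. Pull the family back along the homomorphism $A\to\kk'[[\varpi]]$ with $t_e\mapsto\rho'_e\varpi^{\ell^0_e}$ for $e\in E$. We obtain a smoothing, with edge lengths $\ell^0$, of a curve $X'$ over $\kk'$ with dual graph $(G,\g)$. The sections $x_j$ have multidegree $q$ on $X'$. Hence, for this smoothing,
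\[
\phi(q)\leq\mathfrak v(\vartheta)=\min_{m\in\cN_{\widetilde q}}\ \sum_{e\in E}\ell^0_em_e.
\]

We claim that this minimum is at most $\ell^0(S)$. The break divisor $b-\g$ comes from a spanning tree of $G$. Extend this tree by spanning trees of the fibers. We get an element $\widetilde b$ of the set $\cB$ of $\widetilde G$ that lies over $b$. The vector $\widetilde q-\widetilde b-\partial S$ has sum zero on each fiber, and the fibers are connected. So it equals $\partial S'$ for a set $S'$ of modes over contracted edges. The point $m(S\cup S')\in\cN_{\widetilde q}$ proves the claim.

Thus $\phi(q)=\phi^-_{\ell^0}(q)$. For the lengths $\ell^0$, the only term of $\Psi_q$ is the one indexed by $S$. So $\bar\xi_{S,q}\neq0$ on $X'$. The open subset of the moduli space defined by this condition is therefore nonempty.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
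Let $0<p<g$. Let $G$ be the tree with a central vertex $v$ of genus $0$ and three leaves $w_1$, $w_2$, $u$ of genera $1$, $p-1$, $g-p$. Take $q=g\one_u$. Here $\cB=\{\g\}$, so the flow is forced. For every $\ell$, the only term of $\Psi_q$ is the extremal one, with $k_a=1$, $p-1$, $p$ on the arrows $vw_1$, $vw_2$, $uv$.

We have $h(w_i)<h(v)<h(u)$. Place the branches of $C_v$ toward $w_1$, $w_2$, $u$ at $0$, $\infty$, $1$. Then $U_{h(v)}$ is spanned by the forms $z^n\,dz/z$ with $-1\leq n\leq p-1$ and $n\neq0$. It contains
\[
(z^{p-1}-z^{-1})\,\frac{dz}{z}=(z-1)^p\,\frac{dz}{z^2},
\]
which vanishes to order $p$ at $1$. By Lemma~\ref{lem:blocks}, $\Psi_q=0$ on every curve with this dual graph.
\end{proof}

\begin{example}\label{ex:rho}
The condition on $\rho$ cannot be dropped, even for $p=0$. Let $C_u$ and $C_w$ be elliptic curves and let $C_v$ be rational. Join $u$ to $v$ by one edge $e_0$, and join $v$ to $w$ by two edges $e_1,e_2$. Assume that the branches are general. Then $g=3$. Take all lengths equal to $1$ and $q=3\one_u$.

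We have $\cB=\{\one_u+\one_v+\one_w,\ \one_u+2\cdot\one_w\}$ and $\phi^-_\ell(q)=4$. There are two minimizing sets $S_1$ and $S_2$. The set $S_i$ consists of $(uv,1)$, $(uv,2)$, and the first mode of the arrow $vw$ over $e_i$. Both are extremal, so both vectors $\bar\xi_{S_i,q}$ are nonzero by Proposition~\ref{prop:extremal}. Both lie in the line $\ext^3H^0(C_u,\omega_{C_u}(3P_{uv}))$. Hence
\[
\Psi_q=\rho_{e_0}^3\bigl(\rho_{e_1}\bar\xi_{S_1,q}+\rho_{e_2}\bar\xi_{S_2,q}\bigr)
\]
vanishes for one nonzero value of $\rho_{e_1}/\rho_{e_2}$. By Lemma~\ref{lem:plumbing}, some smoothing has these leading coefficients, and statement (3) of Theorem~\ref{thm:criterion} fails for it.

Geometrically, the limit Weierstrass points of $C_v\cup C_w$ move with $\rho$, as observed in \cite{CG,EM}, and one of them can be moved to the point where $C_u$ is attached. The proof of \cite[Thm.~7.12]{AEG} uses a torus action to make the gluing at each node general. This example shows that the gluings cannot always be made general simultaneously.
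\end{example}

\section{The variety of limit canonical series}\label{sec:variety}

Let $\Lambda=\kk$ if $p=0$, and let $\Lambda$ be the ring of Witt vectors of $\kk$ otherwise. Let $A$ be the base of a versal deformation of $X$ over $\Lambda$, and fix a plumbing datum for this deformation. The ring $A$ is a power series ring over $\Lambda$, and the $t_e$ are among the variables \cite{DM}. The smoothings of $X$ are the pullbacks along the local $\Lambda$-homomorphisms $A\to R$ that kill no $t_e$.

Choose $N$ so large that the functionals $c_{a,n}$ with $|n|\leq N$ embed the differentials on $C_v$ with poles of order at most $2g$ at the branches in a space $\kk^{N_v}$, for each $v$. By Lemma~\ref{lem:poles}, we may then view every $W_h$ of every smoothing as a subspace of $\bigoplus\kk^{N_v}$. Applying the same functionals to the series of Theorem~\ref{thm:expansion} gives finitely many Pl\"ucker coordinates $\Theta_\mu\in A$. Each of them has a multidegree in $\Delta_\Z$.

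The hyperplanes $x(I)\in\Z$, for $\emptyset\neq I\subsetneq V$, cut $\Delta$ into chambers, whose closures are the bricks of \cite{AE}. Choose a rational point $y$ in each open chamber. We use the following case of geometric invariant theory \cite[Thm.~A.2 and its proof]{AEG}. The $g$-dimensional subspaces $W\subset\bigoplus\kk^{N_v}$ with $y\in\bP(W)$ form the semistable locus for the linearization of the $T$-action given by $y$, and the quotient is a projective orbit space. Consequently, for $m$ sufficiently divisible, the monomials of degree $m$ and total multidegree $my$ in the Pl\"ucker coordinates define a morphism $\pi_y$ from this locus to a projective space $\mathbb P_y$. The fibers of $\pi_y$ are the $T$-orbits.

Let $I_y\subset A$ be the ideal generated by the same monomials in the $\Theta_\mu$. Let $\mathcal Z\to\Spec A$ be the blowup of $\prod_yI_y$. It is the closure of the graph of the rational map from $\Spec A$ to $\prod_y\mathbb P_y$ that these monomials define. Let $\bV(X)\subseteq\prod_y\mathbb P_y$ be its reduced closed fiber.

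\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Let $A\to R$ be a smoothing. By Lemma~\ref{lem:plucker}, each $y$ lies in $\bP(W_h)$ for exactly one member $W_h$ of the fundamental collection. Call this member $W(y)$. Every member occurs for some $y$.

Multiplying each $\Theta_q$ by $\varpi^{\vol(h)-\langle q,h\rangle}$ multiplies all the generators of $I_y$ by the same power of $\varpi$. After this rescaling, they reduce to homogeneous coordinates of $\pi_y(W(y))$. In particular, $I_yR\neq0$. So $\Spec R\to\Spec A$ lifts to $\mathcal Z$, and the closed point goes to $(\pi_y(W(y)))_y\in\bV(X)$. This point and the set of orbits of the fundamental collection determine each other.

Conversely, let $z$ be a closed point of $\bV(X)$. Let $\tau$ be the product of the $t_e$ and a local equation of the exceptional divisor at $z$. It is a nonzerodivisor in the complete local ring of $\mathcal Z$ at $z$. So this ring has a quotient that is a one-dimensional domain in which $\tau\neq0$. The normalization $R$ of that quotient is a complete discrete valuation ring with residue field $\kk$. The map $A\to R$ is a smoothing whose associated point is $z$.

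Finally, $\bV(X)$ is projective by construction. It is connected by Zariski's connectedness theorem, since $A$ is normal and $\mathcal Z\to\Spec A$ is projective and birational.
\end{proof}

\begin{remark}
In \cite{AEG}, the generic fiber is defined over an algebraically closed complete valued field. A model over the valuation ring of such a field is again a pullback of the versal deformation. The first half of the proof above applies to it unchanged, and gives a point of $\bV(X)$. So these fields give no further fundamental collections, up to the action of $T$.
\end{remark}

\end{document}
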